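\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Poisson--Kingman asymptotics]{Poisson--Kingman asymptotics in\\ condensing particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Condensation, product measures, Poisson--Kingman partitions, Poisson--Dirichlet distribution, size-biased sampling}

\begin{abstract}
We study the macroscopic clusters of particle systems whose stationary measures are conditioned products with arbitrary size-dependent weights. Whenever the thermodynamic limit exists, the total mass of these clusters is deterministic. Below the densities at which this mass sits on a single site, it equals the excess density and the clusters are the jumps of a subordinator bridge. Conversely, every continuous family of such bridges occurs. For weights with a continuous macroscopic profile we compute the limit from the weights. This extends the Poisson--Dirichlet theorem of Chleboun, Gabriel and Grosskinsky to all profiles, and removes its assumptions on ensembles and second moments. It also corrects that theorem: the limit can have an atom at the empty partition, and $L/\log L$ is the sharp scale down to which a bound on the weights excludes this. As an application we solve the transition line left open by Blank, Chleboun, Grosskinsky and Jatuviriyapornchai.
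\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{Mathematical setting and motivation}

Let $N$ particles be placed on $L$ sites according to the canonical distribution
\begin{equation}\label{can}
\pi_{L,N}[\eta]=\frac1{Z_{L,N}}\prod_{x=1}^Lw_L(\eta_x),
\qquad \eta\in\mathbb N_0^L,\quad \sum_{x=1}^L\eta_x=N .
\end{equation}
The weights $w_L(n)\ge0$ may depend on $L$, and $\pi_{L,N}$ is defined when $Z_{L,N}>0$. Such measures are stationary for zero-range, inclusion and related processes \cite{CT}. They are unchanged by a \emph{tilt} $w_L(n)\mapsto w_L(n)\phi_L^n/z_L$.

To record the macroscopic clusters, let $\cS$ be the set of sequences $p_1\ge p_2\ge\dots\ge0$ with $\|p\|:=\sum_ip_i<\infty$, with the supremum metric. The sets $\{\|p\|\le r\}$ are compact, and on them this metric induces the product topology. Let $\widehat\eta$ be the decreasing rearrangement of $\eta$, padded with zeros. We write $P_{L,N}$ for the law of
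\[
X:=\widehat\eta/L
\]
under $\pi_{L,N}$, and $\mu_{L,N}$ for the law of $\widehat\eta/N$. In the thermodynamic limit $N/L\to\rho$ these differ only by the scale factor $\rho$. Expectations are written $P(F)$, and $\delta_0$ is the point mass at the empty partition.

\begin{definition}
The \textbf{limit exists at density} $\rho>0$ if there is a law $P_\rho$ such that, for every sequence $N=N_L$ with $N/L\to\rho$, we have $Z_{L,N}>0$ for large $L$ and $P_{L,N}\to P_\rho$ weakly. The limit is \textbf{single-site} if $P_\rho=\delta_{(m,0,0,\dots)}$ for some $m>0$.
\end{definition}

Single-site limits are classical for fixed heavy-tailed weights \cite{GSS,AL}. For the inclusion process, the condensate can instead have the Poisson--Dirichlet law \cite{JCG}. We write $\PD_{[0,a]}(\theta)$ for this law scaled to total mass $a$, with $\PD_{[0,0]}(\theta)=\delta_0$.

Our starting point is the work of Chleboun, Gabriel and Grosskinsky \cite{CGG}. They assume that $w_L$ converges pointwise (A1), that the single-site marginals converge to the normalised limit $w$ (A2), and that
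\begin{equation}\tag{A3}\label{A3}
\sup_{\e N\le n\le N}|nLw_L(n)-\theta|\to0\qquad\text{for all }\e\in(0,1),
\end{equation}
with $\theta\in(0,1]$. Their main result \cite[Theorem 1.4]{CGG} asserts that each accumulation point of $\mu_{L,N}$ is $\PD_{[0,\alpha]}(\theta)$ for some $\alpha$. A second moment condition (A4) on $\pi_{L,N}$ is added to fix $\alpha$. They ask what happens for other scalings of the weights.

Blank, Chleboun, Grosskinsky and Jatuviriyapornchai \cite{BCGJ}, extending \cite{JG}, treat the weights $w(n)+\theta L^{-\gamma}(n+1)^\kappa$ with $\kappa>-1$. They find mesoscopic clusters for $\gamma<\kappa+2$ and a single cluster for $\gamma>\kappa+2$, and leave the line $\gamma=\kappa+2$ open. For the cycles of the ideal Bose gas, Sun \cite{Sun} gives sufficient conditions for convergence to Poisson--Kingman bridges. Poisson--Dirichlet limits for fixed combinatorial weights are the subject of \cite{ABT,BN}.

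All of these results begin with assumptions on the form of the weights. We first determine which limits are possible without any such assumption, and then return to conditions like \eqref{A3}.

\subsection{Main results}

Let $b\in(0,\infty]$. By a \emph{L\'evy measure on $(0,b)$} we mean a measure $\Lambda$ with $0<\int_{(0,r]}y\,\Lambda(dy)<\infty$ for all $r\in(0,b)$. It may be finite, and it need not have a density.

\begin{definition}[cf.\ \cite{PPY,Pit03}]\label{defPK}
A weakly continuous family $(Q_a)_{0\le a<b}$ of laws on $\cS$ is the \textbf{Poisson--Kingman family} of $\Lambda$ if, for every $r<b$, the ranked points $\xi$ of a Poisson process with intensity $\Lambda|_{(0,r]}$ satisfy
\[
\PP\big[\xi\in\cdot\,\big|\,\|\xi\|\big]=Q_{\|\xi\|}\qquad\text{a.s. on }\{\|\xi\|<r\}.
\]
\end{definition}

Thus $Q_a$ describes the jumps of a subordinator conditioned to end at $a$. The choice $\Lambda(dy)=\theta\,dy/y$ gives $Q_a=\PD_{[0,a]}(\theta)$ \cite{Kin}.

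\begin{theorem}\label{main}
Let $(w_L)_L$ be arbitrary non-negative weights.
\begin{enumerate}
\item[(a)] If the limit exists at density $\rho$, then $\|p\|$ is $P_\rho$-almost surely constant.

\item[(b)] Let $\rho^*\in(0,\infty]$. Suppose that at every $\rho\in(0,\rho^*)$ the limit exists and is not single-site, and that not all of these limits equal $\delta_0$. Put $\rho_c:=\inf\{\rho:P_\rho\ne\delta_0\}$ and $b:=\rho^*-\rho_c$. Then
\[
\|p\|=(\rho-\rho_c)_+\quad P_\rho\text{-a.s., for every }\rho\in(0,\rho^*),
\]
and $(P_{\rho_c+a})_{0\le a<b}$ is the Poisson--Kingman family of a L\'evy measure $\Lambda$ on $(0,b)$. Here $P_0:=\delta_0$. Moreover, along a subsequence there are tilts $\widetilde w_L$ of $w_L$ with $\sum_{n\le rL}\widetilde w_L(n)\to1$ for $0<r<b$ and
\begin{equation}\label{G}
\sum_nn\,\widetilde w_L(n)\,\delta_{n/L}\to\rho_c\,\delta_0+y\,\Lambda(dy)\qquad\text{vaguely on }[0,b).
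\end{equation}

\item[(c)] Conversely, let $d\ge0$ and let $(Q_a)_{0\le a<b}$ be any Poisson--Kingman family. Then there are strictly positive weights whose limit exists and equals $Q_{(\rho-d)_+}$ at every $\rho\in(0,d+b)$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) classify all condensates that are never confined to one site. Note that $\rho_c$ is the threshold for \emph{macroscopic} clusters, so it includes any mass on intermediate scales. The Poisson--Dirichlet laws have a simple place in this classification.

\begin{corollary}\label{shape}
In Theorem \ref{main}(b), suppose that the law of $p/\|p\|$ under $P_\rho$ is the same for all $\rho\in(\rho_c,\rho^*)$. Then $P_\rho=\PD_{[0,\rho-\rho_c]}(\theta)$ on this interval for some $\theta\in(0,\infty)$.
\end{corollary}

The second theorem computes the limit from the weights. Fix one sequence $N=N_L$ with $N/L\to\rho>0$ and $Z_{L,N}>0$. Discard the weights with $n>N$ and normalise so that $\sum_{n\le N}w_L(n)=1$. We assume that there are a continuous function $h:(0,\infty)\to(0,\infty)$ and numbers $c_L>0$ with
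\begin{equation}\tag{H}\label{H}
\sup_{\e N\le n\le N}\Big|\frac{L^2w_L(n)}{c_L\,h(n/L)}-1\Big|\to0\qquad\text{for all }\e\in(0,1).
\end{equation}
After passing to a subsequence, the limits
\begin{equation}\label{cd}
c:=\lim_Lc_L,\qquad d:=\lim_{\e\downarrow0,\ \e\in\mathbb Q}\ \lim_L\sum_{n\le\e L}nw_L(n)
\end{equation}
exist in $[0,\infty]$. For $0<c<\infty$, let $Q^{c,h}_a$ be the law of the ranked points of a Poisson process of intensity $ch(y)\,dy$, conditioned to have sum $a$. For $c=0$, let it be $\delta_{(a,0,\dots)}$. The precise definition, with its normalising constant $g(a)\in(0,\infty]$, is \eqref{Ra}.

\begin{theorem}\label{profile}
Assume \eqref{H} and \eqref{cd}.
\begin{enumerate}
\item[(a)] If $c=\infty$ or $d\ge\rho$, then $P_{L,N}\to\delta_0$.

\item[(b)] If $c<\infty$ and $a:=\rho-d>0$, then every accumulation point of $P_{L,N}$ is
\[
q\,\delta_0+(1-q)\,Q^{c,h}_a,\qquad\text{where}\quad 1-q=\lim\frac{c_L\,g(a)}{LZ_{L,N}}
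\]
along the corresponding subsequence. If $g(a)=\infty$, this is to be read as $P_{L,N}\to\delta_0$.

\item[(c)] In case (b), suppose also that for some constants $B,C\ge0$ and some $1\le K_L=o(L)$,
\begin{equation}\tag{U}\label{U}
L^2w_L(n)\le C\,c_L\,(L/n)^B\qquad\text{for }K_L<n\le N .
\end{equation}
Then $g(a)<\infty$ and
\begin{equation}\label{Zasy}
Z_{L,N}=Z^{\le}_{L,N}+\big(g(a)+o(1)\big)\,c_L/L,
\end{equation}
where $Z^\le_{L,N}$ is the weight of the configurations with $\max_x\eta_x\le K_L$. If moreover $K_L\log(L/c_L)=o(L)$, then $Z^\le_{L,N}=o(c_L/L)$ and $P_{L,N}\to Q_a^{c,h}$.
\end{enumerate}
\end{theorem}

The setting of \cite{CGG} is the case $h(y)=\theta/y$. There we need neither (A2), nor (A4), nor $\theta\le1$, and $\alpha$ becomes explicit.

\begin{corollary}\label{corPD}
Suppose that $w_L$, not necessarily normalised, converges pointwise to a probability mass function and satisfies \eqref{A3} for some $\theta>0$. Pass to a subsequence along which $d$ in \eqref{cd} exists. Then every accumulation point of $\mu_{L,N}$ is of the form
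\[
q\,\delta_0+(1-q)\,\PD_{[0,\alpha]}(\theta),\qquad \alpha=(1-d/\rho)_+,\quad q\in[0,1].
\]
If in addition $nLw_L(n)\le C$ for $K_L<n\le N$, where $K_L=o(L/\log L)$, then $\mu_{L,N}\to\PD_{[0,\alpha]}(\theta)$.
\end{corollary}

Both the atom at $0$ and the scale $L/\log L$ are sharp. Let $I(s):=s-1-\log s$.

\begin{proposition}\label{counter}
Let $\theta>0$, $0<d<\rho$ and $0<q<1$. There are a sequence $N/L\to\rho$ and weights satisfying \textup{(A1)--(A3)} such that
\[
\mu_{L,N}\to q\,\delta_0+(1-q)\,\PD_{[0,1-d/\rho]}(\theta).
\]
These weights satisfy $nLw_L(n)=\theta$ for all $n>K_L$, where $K_L\sim\rho I(d/\rho)L/\log L$.
\end{proposition}

\begin{remark}
(i) Since $I(s)\to0$ as $s\to1$, the condition $K_L=o(L/\log L)$ cannot be relaxed to $K_L\le\delta L/\log L$ for any universal $\delta>0$.

(ii) The limit in Proposition \ref{counter} has random mass, so the first assertion of \cite[Theorem 1.4]{CGG} does not hold as stated. In the proof of \cite[Lemma 3.6]{CGG}, conditioning a size-biased pick to be positive reweights the law of $p$ by $\|p\|$, and this factor is omitted. Theorem \ref{main}(a) shows that the mass does concentrate when the limit is independent of the sequence $N_L$. The convergence in \cite[Theorem 1.7]{CGG} is unaffected. It is the case of bounded $K_L$ and $d=\sum_nnw(n)$ in Corollary \ref{corPD}.

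(iii) If $h$ is not integrable at $0$, then \eqref{H} can be replaced by the necessary condition \eqref{G}, together with a one-sided bound and aperiodicity. See Proposition \ref{average}.
\end{remark}

\subsection{Key steps of the proofs}

For Theorem \ref{main} we add one site to the system and then remove a size-biased site. Removing a small cluster shows that the mass is deterministic. Removing a large one relates the limits at different densities, and bounds the cluster sizes by $\rho-\rho_c$. We can therefore truncate the weights and pass to a grand-canonical measure, under which the clusters converge to a Poisson process. A gap at the origin in its intensity would produce a single-site limit. So there is no gap, and conditioning this one process recovers a whole interval of densities.

For Theorem \ref{profile} we let one macroscopic site absorb the constraint $\sum_x\eta_x=N$. This turns a local probability into the expectation of a continuous function. It accounts for all configurations except those without a macroscopic site, which form the atom at $0$. Split-merge dynamics are not used.

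Section \ref{secback} contains background on partitions. The two theorems are proved in Sections \ref{secmain} and \ref{secprofile}, and Section \ref{secappl} treats the weights of \cite{BCGJ}. Three elementary grand-canonical lemmas are collected in Appendix \ref{app}.

\section{Background on partitions}\label{secback}

\subsection{Poisson--Kingman laws}

Write $p\cup y$ for $p$ with a part $y$ inserted, and $p^{(i)}$ for $p$ with its $i$-th part removed. If $f$ is continuous and vanishes near $0$, then $\sum_if(p_i)$ is continuous on $\cS$.

We use two standard properties of the process $\xi$ in Definition \ref{defPK}. First, $\|\xi\|$ has support $[0,\infty)$, because $\Lambda$ charges arbitrarily small sizes. In particular $\Lambda$ has at most one Poisson--Kingman family. Second, suppose we raise the truncation level $r$ or replace $\Lambda$ by $e^{ty}\Lambda(dy)$. On $\{\|\xi\|<r\}$ this multiplies the law of $\xi$ by a positive function of $\|\xi\|$, so the conditional laws there do not change.

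\subsection{Size-biased sampling}

The following is the size-biased description of \cite{PPY}. Let $h$ be positive and continuous, and let $c\in[0,\infty)$, with $\int_0^\rho yh(y)\,dy<\infty$ if $c>0$. Let $\xi$ be the ranked Poisson process with intensity $ch(y)\,dy$ on $(0,\rho]$. For $0<a\le\rho$ put $Y:=a-\|\xi\|$ and define
\begin{equation}\label{Ra}
R_a(F):=\E\Big[\frac Ya\,h(Y)F(\xi\cup Y);\,Y>0\Big],\qquad g(a):=R_a(1),\qquad Q_a^{c,h}:=\frac{R_a}{g(a)},
\end{equation}
the last when $g(a)<\infty$. Note that $g(a)>0$ and that $R_a$ does not charge the empty partition.

The Mecke formula \cite[Theorem 4.1]{LP} states that for $G\ge0$,
\[
\E\sum_{i:\,\xi_i>0}G(\xi_i,\xi)=\int_0^\rho\E\, G(y,\xi\cup y)\,ch(y)\,dy .
\]
Inserting $1=\sum_i\xi_i/\|\xi\|$, we get $\E[F(\xi);\|\xi\|\in da]=cR_a(F)\,da$ on $(0,\rho]$. So for $c>0$, $Q_a^{c,h}$ is a version of the conditional law given $\|\xi\|=a$. When $ch(y)=\theta/y$ it equals $\PD_{[0,a]}(\theta)$ for almost every $a$, and hence for every $a$ by scaling.

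\begin{lemma}\label{palm}
For measurable $G\ge0$,
\[
\E\big[h(Y)G(Y,\xi\cup Y);\,Y>0\big]=R_a\Big(\sum_{i:\,p_i>0}G(p_i,p)\Big).
\]
\end{lemma}

\begin{proof}
Insert $1=Y/a+\sum_i\xi_i/a$ on the left. The first term is the contribution of the part $Y$ to the right-hand side. By the Mecke formula the second term is
\[
\E\int_0^{Y_+}\frac za\,c\,h(z)h(Y-z)\,G\big(Y-z,\ \xi\cup z\cup(Y-z)\big)\,dz .
\]
Substitute $y=Y-z$ and apply the Mecke formula in the variable $y$. This gives $\E[\frac Yah(Y)\sum_iG(\xi_i,\xi\cup Y);Y>0]$, the contribution of the remaining parts.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Throughout this section $F$ is bounded and continuous on $\cS$. Statements about $P_{L,N}$ refer only to those $N$ with $Z_{L,N}>0$.

\subsection{Concentration of the mass}

The idea of deriving concentration from a size-biased pick is taken from \cite{CGG}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
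Fix a sequence $N/L\to\rho$. Since the limit is the same along all such sequences,
\begin{equation}\label{near}
\lim_{\e\downarrow0}\limsup_L\sup_{0\le n\le\e L}|P_{L,N-n}(F)-P_\rho(F)|=0 .
\end{equation}
Let $\pi^+$ be the canonical measure with $N$ particles on $L+1$ sites and the same weights $w_L$. It is defined for large $L$: the least $n_0$ with $w_L(n_0)>0$ is at most $N/L$, so $Z_{L,N-n_0}>0$.

Given that a specified site holds $n$ particles, the other sites have law $\pi_{L,N-n}$. Since $\pi^+(\eta_{L+1})\le N/L$, it follows from \eqref{near} that $X=\widehat\eta/L$ converges in law to $P_\rho$ under $\pi^+$ as well. Conditioning on each site in turn gives, for bounded $f$,
\begin{equation}\label{exact}
\pi^+\Big(\sum_iX_if(X_i)F(X^{(i)})\Big)=\pi^+\Big(\sum_iX_if(X_i)P_{L,N-LX_i}(F)\Big).
\end{equation}

Take $f$ continuous with values in $[0,1]$, equal to $1$ on $[0,\e/2]$ and to $0$ on $[\e,\infty)$. Removing a part of size at most $\e$ moves $X$ by at most $\e$. By uniform continuity and \eqref{near}, we may therefore replace $F(X^{(i)})$ by $F(X)$ and $P_{L,N-LX_i}(F)$ by $P_\rho(F)$. The errors vanish as $L\to\infty$ and then $\e\to0$. Also
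\[
\sum_iX_if(X_i)=N/L-\sum_iX_i\big(1-f(X_i)\big),
\]
and the last sum is a continuous function of $X$. Letting $L\to\infty$ and then $\e\to0$, we obtain
\[
P_\rho\big((\rho-\|p\|)F\big)=P_\rho(\rho-\|p\|)\,P_\rho(F).
\]
As $F$ is arbitrary, $\rho-\|p\|$ equals its mean almost surely.
\end{proof}

\subsection{Deletion of clusters}

Assume now the hypotheses of (b). Let $m(\rho)$ be the value of $\|p\|$ under $P_\rho$, and put $D(\rho):=\rho-m(\rho)$. Convergence along all sequences implies that $\rho\mapsto P_\rho$ is continuous on $[0,\rho^*)$. It also implies
\begin{equation}\label{unif}
P_{L,N}(F)-P_{N/L}(F)\to0\quad\text{uniformly for $N/L$ in compact subsets of }[0,\rho^*).
\end{equation}
Taking $N<L$ shows that $w_L(0)>0$ for large $L$.

The \emph{deletion chain} starts from $p^0\sim P_\rho$ and $u_0=\rho$. If $p^k\neq0$, choose one of its parts with probability proportional to size. Remove this part to get $p^{k+1}$, and subtract it from $u_k$ to get $u_{k+1}$. If $p^k=0$, the chain stays where it is.

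\begin{lemma}\label{chain}
Given $u_0,\dots,u_k$, the partition $p^k$ has law $P_{u_k}$. Almost surely $D(u_k)=D(\rho)$ and $u_k\downarrow D(\rho)$. Moreover,
\begin{equation}\label{mbound}
P_{D(\rho)}=\delta_0\qquad\text{and}\qquad m(\rho)\le(\rho-\rho_c)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Take $f$ continuous and vanishing near $0$ in \eqref{exact}. By \eqref{unif},
\[
P_\rho\Big(\sum_ip_if(p_i)F(p^{(i)})\Big)=P_\rho\Big(\sum_ip_if(p_i)P_{\rho-p_i}(F)\Big).
\]
Since $\|p\|$ is constant, this is the first claim for $k=1$. The general case follows by induction. Hence $D(u_k)=u_k-\|p^k\|=D(\rho)$. Every part is eventually deleted, so $\|p^k\|\to0$ and $u_k\downarrow D(\rho)$. By continuity, $P_{D(\rho)}(p_1)=\lim_k\E\, p_1^k=0$.

Suppose that $m(\rho)>0$. As $P_\rho$ is not single-site, $p^0$ has at least two parts with positive probability. The chain may delete the largest parts first, so with positive probability it reaches a state with $0<\|p^k\|\le m(\rho)/2$. Hence there is a density $\rho'<\rho$ with $D(\rho')=D(\rho)$ and $0<m(\rho')\le m(\rho)/2$. Repeating this gives densities with non-trivial limits that decrease to $D(\rho)$. Therefore $D(\rho)\ge\rho_c$.
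\end{proof}

\subsection{Identification of the limit}

We use the term ``limit $(d,\Lambda)$'' as defined in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Step 1: truncation.} Fix $r\in(0,b)$. By continuity $P_{\rho_c}=\delta_0$, so there is $\rho_1\in(\rho_c,\rho_c+r)$ with $P_{\rho_1}\ne\delta_0$. Let $P^r_{L,N}$ be $P_{L,N}$ conditioned on $p_1\le r$. By \eqref{mbound}, $P_\rho[p_1<r]=1$ for $\rho<\rho_c+r$. So the conditioning event has probability tending to one, and \eqref{unif} holds for $P^r_{L,N}$, on compact subsets of $[0,\rho_c+r)$.

In particular, for large $L$ we have $w_L(n)>0$ for some $n\in(\rho_1,rL]$. Since also $w_L(0)>0$, there is a probability measure
\[
\nu_L^r(n)\propto w_L(n)\,\phi_L^n\,\mathbf 1\{n\le rL\}
\]
with mean $\rho_1$. Along a subsequence it has a limit $(d,\Lambda_r)$, where $d+\int y\,\Lambda_r(dy)=\rho_1$. Let $\xi$ be the ranked Poisson process with intensity $\Lambda_r$.

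Under $(\nu_L^r)^{\otimes L}$, the law of $X$ given $\sum_x\eta_x=N$ is $P_{L,N}^r$. Test this against $F(X)f(\|X\|)$, with $f$ continuous and compactly supported in $[0,\rho_c+r)$. Lemma \ref{array} gives
\begin{equation}\label{cond}
\PP\big[\xi\in\cdot\,\big|\,\|\xi\|\big]=P_{d+\|\xi\|}\qquad\text{a.s. on }\{d+\|\xi\|<\rho_c+r\}.
\end{equation}
If $\Lambda_r=0$, then $d=\rho_1$ and \eqref{cond} gives $P_{\rho_1}=\delta_0$. Hence $\Lambda_r\ne0$.

\emph{Step 2: $d\le\rho_c$.} Let $0<\rho'<d$. Tilt $\nu^r_L$ by $e^{-t_Ln/L}$, with $t_L>0$, so that its mean becomes $\rho'$. Along a further subsequence, $t_L\to t\in[0,\infty]$ and the tilted measures have a limit $(d',\Lambda')$. Since $d'\le\rho'<d$, Lemma \ref{tilt} forces $t=\infty$. So $\Lambda'=0$ and $d'=\rho'$. The derivation of \eqref{cond} applies equally to the tilted measures, and gives $P_{\rho'}=\delta_0$. Thus $d\le\rho_c$.

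\emph{Step 3: there is no gap at the origin.} Suppose that $y_0:=\inf\operatorname{supp}\Lambda_r>0$, and put $\rho:=d+y_0$. Then $\rho\le\rho_c+r<\rho^*$. For $0<\e<y_0$ the event $\big|\|\xi\|-y_0\big|<\e$ has positive probability, and on it $\xi$ has exactly one point. By Lemma \ref{array}, for large $L$ there is therefore an $N$ with $|N/L-\rho|<\e$ such that the mean distance from $p$ to $(y_0,0,\dots)$ under $P^r_{L,N}$ is at most $2\e$.

Letting $\e\to0$ slowly gives $N/L\to\rho$ with $P^r_{L,N}\to\delta_{(y_0,0,\dots)}$. Now $P_{L,N}$ is a mixture of $P^r_{L,N}$ and a law carried by $\{p_1\ge r\}$. Under $P_\rho$, a partition with $p_1\ge r$ has exactly one part, because $m(\rho)\le r$ by \eqref{mbound}. So $P_\rho$ is single-site, a contradiction.

Hence $\Lambda_r$ charges every interval $(0,\e)$, and $\|\xi\|$ has full support. By \eqref{cond}, $m(d+a)=a$ for a dense set of $a\in(0,r)$. Together with Step 2, this shows that $d=\rho_c$.

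\emph{Step 4: removal of the truncation.} Take $r_j\uparrow b$. On $\{n\le r_1L\}$ we have $\nu_L^{r_j}(n)\propto e^{-t_L^jn/L}\nu_L^{r_1}(n)$ for some real $t^j_L$. Choose a diagonal subsequence along which, for all $j$, $\nu_L^{r_j}$ has a limit $(\rho_c,\Lambda_{r_j})$ and $t^j_L\to t^j\in[-\infty,\infty]$.

Both $\Lambda_{r_1}$ and $\Lambda_{r_j}$ charge $(0,r_1)$. So Lemma \ref{tilt}, applied in both directions, shows that $t^j$ is finite. By the same lemma the measures $e^{t^jy}\Lambda_{r_j}(dy)$ on $(0,r_j)$ are consistent. They define a L\'evy measure $\Lambda$ on $(0,b)$. By \eqref{cond} and the invariance noted in Section \ref{secback}, its Poisson--Kingman family is $(P_{\rho_c+a})_a$.

Let $\widetilde w_L$ be the tilt of $w_L$ that agrees with $\nu_L^{r_1}$ for $n\le r_1L$. For $n\le r_jL$ it equals $(1+o(1))e^{t^jn/L}\nu_L^{r_j}(n)$, uniformly in $n$. This gives \eqref{G} and the stated normalisation.

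\emph{Step 5: the mass at every density.} So far we know that $D(\rho)=\rho_c$ on a dense subset of $(\rho_c,\rho^*)$. Suppose that $P_{\rho''}=\delta_0$ for some $\rho''\in(\rho_c,\rho^*)$, and let $\rho'\in(\rho_c,\rho'')$. Start the deletion chain at a density $\rho>\rho'$ with $D(\rho)=\rho_c$. The stopping time $\tau:=\min\{k:u_k\le\rho'\}$ is finite, and $\rho'-p_1^0\le u_\tau\le\rho'$.

Let $\rho\to\rho''$ along such densities. Then $p_1^0\to0$ in probability, so
\[
P_{\rho'}(p_1)=\lim\E\, P_{u_\tau}(p_1)=\lim\E\, p_1^\tau=0 .
\]
This holds for all $\rho'\in(\rho_c,\rho'')$, which contradicts the definition of $\rho_c$. Hence $P_u=\delta_0$ only for $u\le\rho_c$. The first part of \eqref{mbound} now gives $D(\rho)\le\rho_c$ for every $\rho$. With the second part, $m(\rho)=(\rho-\rho_c)_+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shape}]
Suppose $\Lambda$ were finite near $0$. Given $0<\|\xi\|<\e$, the process $\xi$ would then have one point with probability tending to $1$ as $\e\to0$. The common law of $p/\|p\|$ would be $\delta_{(1,0,\dots)}$, which is excluded. So $\Lambda$ is infinite near $0$, and there are almost surely infinitely many parts.

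By Lemma \ref{chain}, the fractions $W_k=1-\|p^k\|/\|p^{k-1}\|$ are then i.i.d.\ in $(0,1)$. The sequence $(W_k\prod_{j<k}(1-W_j))_k$ is a size-biased permutation of $p/\|p\|$, so its law is invariant under size-biased permutation. McCloskey's theorem (see \cite{Pit96}) states that, for i.i.d.\ factors, this happens only if $W_k\sim\mathrm{Beta}(1,\theta)$ for some $\theta$. This is the stick-breaking construction of $\PD_{[0,1]}(\theta)$.
\end{proof}

\subsection{Construction of weights with a given limit}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $\mathrm{dist}$ be the bounded Lipschitz distance. Fix a compact interval $J\subset(0,d+b)$ and $\delta>0$. It suffices to find positive weights with
\begin{equation}\label{approx}
\limsup_L\,\mathrm{dist}\big(P_{L,N},Q_{(\rho-d)_+}\big)\le\delta\qquad\text{whenever }N/L\to\rho\in J .
\end{equation}
Indeed, compactness and the continuity of $Q$ then give $\mathrm{dist}(P_{L,N},Q_{(N/L-d)_+})\le2\delta$ for all large $L$ and all $N/L\in J$. We can then let $J\uparrow(0,d+b)$ and $\delta\downarrow0$ slowly with $L$.

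Choose $r\in(0,b)$ with $\max J<d+r$, and let $\xi$ be as in Definition \ref{defPK}. For $n\ge1$ put
\[
\nu_L(n):=L^{-1}\Lambda\big([\tfrac nL,\tfrac{n+1}L)\cap(0,r]\big).
\]
By dominated convergence these numbers have sum $o(1)$. We put the remaining mass at $0$, and then $\nu_L$ has limit $(0,\Lambda|_{(0,r]})$. Let $w_L$ be the law of $U+V$, where $U\sim\nu_L$ and $V$ is independent with
\[
\PP[V=n]=\frac{\Gamma(n+A/L)}{n!\,\Gamma(A/L)}\,e^{-\lambda n/L}(1-e^{-\lambda/L})^{A/L}.
\]
Here $A=k+1$ for a large integer $k$. We take $\lambda=k/d$ if $d>0$, and $\lambda=k^2$ if $d=0$.

Let $(U_x,V_x)_{x\le L}$ be independent copies. The sum $\sum_xV_x$ is negative binomial with shape $A$. Hence $L\,\PP[\sum_xV_x=n]-\chi(n/L)\to0$ uniformly over integers $n\le N$, where $\chi(y)\propto y_+^ke^{-\lambda y}$ is a Gamma density. Given $\sum_xV_x=n$, the vector $(V_x)$ is Dirichlet-multinomial, and
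\[
\E\Big[\sum_xV_x(V_x-1)\,\Big|\,\sum_xV_x=n\Big]=n(n-1)\frac{1+A/L}{1+A}.
\]
So, given $\sum_x(U_x+V_x)=N$, the mean of $\max_xV_x/L$ is at most $\rho/\sqrt k+o(1)$. This maximum bounds the distance between $X$ and $\widehat U/L$. By Lemma \ref{array}, $P_{L,N}$ is therefore within $\rho/\sqrt k+o(1)$ of the law
\begin{equation}\label{smooth}
F\mapsto\E\big[F(\xi)\chi(\rho-\|\xi\|)\big]\big/\,\E\big[\chi(\rho-\|\xi\|)\big].
\end{equation}

As $k\to\infty$, the total mass under \eqref{smooth} concentrates at $(\rho-d)_+<r$, uniformly in $\rho\in J$. To see this, recall that $\|\xi\|$ has full support. For $d>0$, the weight $\chi(\rho-a)$ is proportional to the $k$-th power of $(\rho-a)_+e^{-(\rho-a)/d}$. This function is jointly continuous, and its unique maximiser in $a\ge0$ is $(\rho-d)_+$. For $d=0$, we have $\sup_{[\e,\rho]}\chi/\inf_{[\e/4,\e/2]}\chi\to0$ for each small $\e>0$.

Since $Q$ is continuous, \eqref{smooth} converges to $Q_{(\rho-d)_+}$ uniformly on $J$. A large $k$ gives \eqref{approx}.
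\end{proof}

\section{Proof of Theorem \ref{profile}}\label{secprofile}

In this section $\eta_1,\eta_2,\dots$ are i.i.d.\ with law $w_L$ under $\PP$, and $S_j:=\eta_1+\dots+\eta_j$. Thus $Z_{L,N}=\PP[S_L=N]$.

\subsection{Accumulation points}

\begin{proof}[Proof of Theorem \ref{profile}(a)]
Suppose that $P_{L,N}[p_1\ge\e]$ is bounded away from zero along a subsequence, for some $\e\in(0,\rho)$. We show that $c<\infty$ and $d<\rho$. Implied constants below do not depend on $L$.

Put $T(u):=\PP[S_{L-1}\le N-uL]$. For fixed $u\in(0,\rho)$, \eqref{H} gives
\[
Z_{L,N}\,\pi_{L,N}\big(\#\{x:\eta_x\ge uL\}\big)=L\sum_{n\ge uL}w_L(n)\PP[S_{L-1}=N-n]\asymp\frac{c_L}L\,T(u).
\]
The number of sites counted is at most $N/(uL)$. Hence
\begin{equation}\label{sandwich}
\frac{c_L}L\,T(\e/2)\lesssim Z_{L,N}\lesssim\frac{c_L}L\,T(\e),
\end{equation}
and in particular $T(\e)>0$.

Next we count ordered pairs of sites that each hold at least $\e L/4$ particles. Their number is again bounded. If the other $L-2$ sites hold at most $N-\e L$ particles, the rest can be shared by the pair in at least $\e L/2-1$ ways. Since $S_{L-2}\le S_{L-1}$, this gives
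\[
Z_{L,N}\gtrsim L^2\cdot L\cdot(c_L/L^2)^2\,T(\e).
\]
Comparing with \eqref{sandwich}, we get $c<\infty$.

Suppose that $d\ge\rho$, and fix a small rational $\delta>0$. Condition on which of the first $L-1$ sites exceed $\delta L$, and on their values. Let $vL$ be the sum of these values. Only the case $vL\le N$ contributes to $T(\e)$, and then there are at most $2\rho/\delta$ such sites. The other sites are i.i.d.\ and bounded by $\delta L$. By \eqref{cd}, for large $L$ their sum has mean at least $(\rho-\e/4)L$. Apply Lemma \ref{tail} to this sum divided by $L$, with $y=N/L-\e-v$ and $s=\e/4$. Averaging over the conditioning gives
\[
T(\e)\le2e^{-\e^2/(32\delta\rho)}\,T(\e/2).
\]
For small $\delta$ this contradicts \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}(b)]
By \eqref{H} and \eqref{cd}, the measures $w_L$ have bounded means and limit $(d,\,ch(y)\mathbf 1_{(0,\rho]}(y)\,dy)$. In particular \eqref{Ra} is defined.

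Let $F\ge0$ be bounded and continuous, and zero on $\{p_1\le\e\}$. Let $\psi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\e/2]$ and to $1$ on $[\e,\infty)$. Put
\[
G(y,p):=\psi(y)F(p)\Big/\sum_i\psi(p_i),
\]
with $G=0$ where the numerator vanishes. Then $G$ is bounded and continuous, and $F(p)=\sum_iG(p_i,p)$.

Let $X'$ be the ranked vector $(\eta_1,\dots,\eta_{L-1})/L$, and let $Y_L:=(N-S_{L-1})/L$. By exchangeability,
\begin{equation}\label{absorb}
\frac{LZ_{L,N}}{c_L}\,P_{L,N}(F)=\E\Big[\frac{L^2w_L(N-S_{L-1})}{c_L}\,G(Y_L,X'\cup Y_L);\,Y_L>0\Big].
\end{equation}
The integrand vanishes unless $\e/2\le Y_L\le N/L$. On this range the first factor is $h(Y_L)+o(1)$ uniformly, by \eqref{H}. Lemma \ref{array} gives $(X',Y_L)\to(\xi,a-\|\xi\|)$ in law. So by Lemma \ref{palm},
\begin{equation}\label{vague}
\frac{LZ_{L,N}}{c_L}\,P_{L,N}(F)\to R_a(F).
\end{equation}

Now let $P_{L,N}\to P$ along a subsequence. Choosing $F$ with $R_a(F)>0$ shows that $c_L/(LZ_{L,N})$ has a finite limit $\zeta$. Then \eqref{vague} gives $P=\zeta R_a$ on $\cS\setminus\{0\}$. If $g(a)<\infty$, this is the claim. If $g(a)=\infty$, it forces $\zeta=0$ and $P=\delta_0$.
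\end{proof}

\subsection{The atom at the empty partition}

We use the truncated Chernoff bound familiar from the theory of heavy-tailed sums.

\begin{proof}[Proof of Theorem \ref{profile}(c)]
Choose $\e_0\in(0,a/4)$ such that $\sum_{n\le\e_0L}nw_L(n)\le d+a/4$ for large $L$. For $0<m\le\e_0L$ we have $N-m\ge(d+a/2)L$. For $\lambda>0$ and $n\le m$, convexity gives $e^{\lambda n/m}\le1+(e^\lambda-1)n/m$. Hence, for $j\le L$,
\begin{equation}\label{chernoff}
\PP\Big[S_j\ge N-m,\ \max_{x\le j}\eta_x\le m\Big]\le e^{-\beta L/m},
\end{equation}
where $\beta:=\lambda(d+a/2)-(e^\lambda-1)(d+a/4)$. Fix $\lambda$ so small that $\beta>0$.

Consider the configurations whose maximum exceeds $K_L$ and lies in $(m/2,m]$. Sum over the position of the maximum, and use \eqref{U} for that site and \eqref{chernoff} for the others. Their total weight is at most $C(c_L/L)(2L/m)^Be^{-\beta L/m}$. Summing over $m=2^{-i}\e L$ gives, for $\e\le\e_0$,
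\[
\frac L{c_L}\,\PP\Big[S_L=N,\ K_L<\max_{x\le L}\eta_x\le\e L\Big]\le C\sum_{i\ge0}\Big(\frac{2^{i+1}}\e\Big)^Be^{-\beta2^i/\e}=:\omega(\e),
\]
and $\omega(\e)\to0$ as $\e\to0$.

Apply \eqref{vague} to $F_\e(p)=\psi(p_1)$, with $\psi$ as above. All limit points of $(L/c_L)(Z_{L,N}-Z_{L,N}^\le)$ then lie between $R_a(F_\e)$ and $R_a(F_\e)+\omega(\e)<\infty$. Since $R_a(F_\e)\to g(a)$ as $\e\to0$, we obtain $g(a)<\infty$ and \eqref{Zasy}.

Finally, $Z^\le_{L,N}\le e^{-\beta L/K_L}$ by \eqref{chernoff}. This is $o(c_L/L)$ when $K_L\log(L/c_L)=o(L)$, and then $q=0$ in (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPD}]
Let $W_L:=\sum_{n\le N}w_L(n)$. The weights $w_L/W_L$ satisfy \eqref{H} with $h(y)=\theta/y$ and $c_L=1/W_L$. By \eqref{A3}, the terms with $n>\e L$ contribute $O(1/L)$ to $W_L$.

If $d<\infty$, Markov's inequality and pointwise convergence give $W_L\to1$. Theorem \ref{profile} then applies with $c=1$ and the same $d$.

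If $d=\infty$, the normalised weights also have $d=\infty$. This is clear along subsequences with $W_L$ bounded. Along subsequences with $W_L\to\infty$, the normalised weights tend to zero pointwise while their mass on $[0,\e L]$ tends to one, so the truncated means diverge. Theorem \ref{profile}(a) then gives the limit $\delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Put $k:=\lceil\log L/I(d/\rho)\rceil$, $K_L:=\lfloor\rho L/k\rfloor$ and $N:=kK_L$. For a parameter $\lambda\in[0,k]$ let
\[
w_L(n)=0\ \ (0<n<K_L),\qquad w_L(K_L)=\frac\lambda L,\qquad w_L(n)=\frac\theta{nL}\ \ (n>K_L).
\]
Choose $w_L(0)=1-(\lambda+O(\log k))/L$ so that $\sum_{n\le N}w_L(n)=1$. Then (A1) holds with $w(0)=1$. So does (A2), because only $O(\log L)$ sites can be occupied. Conditions \eqref{A3}, \eqref{H} and \eqref{U} hold with $c_L=1$ and $h(y)=\theta/y$.

A configuration counted in $Z^\le_{L,N}$ has exactly $k$ occupied sites, each with $K_L$ particles. By Stirling's formula, uniformly in $\lambda\in(0,k]$,
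\begin{equation}\label{reson}
Z_{L,N}^\le=\binom Lk\Big(\frac\lambda L\Big)^kw_L(0)^{L-k}=\exp\big(-kI(\lambda/k)+O(\log k)\big).
\end{equation}
The quantity $LZ^\le_{L,N}$ is continuous in $\lambda$. It vanishes at $\lambda=0$, and at $\lambda=k$ it diverges as $L\to\infty$. So for large $L$ we can choose $\lambda=\lambda_L$ with
\[
LZ_{L,N}^\le=\frac q{1-q}\,g(\rho-d).
\]
Then \eqref{reson} gives $I(\lambda_L/k)\to I(d/\rho)$. Since $I$ is strictly decreasing on $(0,1]$, it follows that $\lambda_L/k\to d/\rho$. Hence $\sum_{n\le\e L}nw_L(n)\to d+\theta\e$, and the constant in \eqref{cd} is the given $d$. By \eqref{Zasy}, $g(\rho-d)/(LZ_{L,N})\to1-q$, and Theorem \ref{profile}(b) gives the claim.
\end{proof}

The zero weights in this example can be replaced by sufficiently small positive ones, since $\pi_{L,N}$ is continuous in the weights for fixed $L$ and $N$.

\subsection{Convergence of the weights on average}

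The next result shows that \eqref{G} is also sufficient for a large class of weights. The smoothing step is Mineka's coupling \cite{Min}. Barbour and Nietlispach \cite{BN} use a refinement of that coupling for fixed logarithmic weights.

\begin{proposition}\label{average}
Let $h$ be positive and continuous with $\int_0^1h=\infty$. Suppose that the probability measures $w_L$ on $\{0,\dots,N\}$ have limit $(d,\,h(y)\mathbf 1_{(0,\rho]}(y)\,dy)$ with $d<\rho$. Suppose also that
\[
L^2w_L(n)\le Ch(n/L)\quad(K_L<n\le N),\qquad L\sum_nw_L(n)\wedge w_L(n+1)\to\infty,
\]
where $K_L=o(L)$. Then Theorem \ref{profile}(b) and (c) hold with $c_L=1$, without \eqref{H}.
\end{proposition}

\begin{proof}
The only step to justify is the replacement of $L^2w_L(N-S_{L-1})$ by $h(Y_L)$ in \eqref{absorb}. The integrand there is still bounded. So we may drop from $X'$ all parts of size at most $\delta$, at a cost that vanishes with $\delta$. Call the remaining partition $X^\delta$. We claim that for every integer sequence $0\le s=o(L)$,
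\begin{equation}\label{shift}
d_{TV}\big((X^\delta,S_{L-1}),\,(X^\delta,S_{L-1}+s)\big)\to0 .
\end{equation}

For $s\ge1$ put $v(s):=\sum_{n+s\le\delta L}w_L(n)\wedge w_L(n+s)$. Each site can be sampled so that, with probability $v(s)$, it is chosen by a fair coin from a random pair $\{n,n+s\}\subset[0,\delta L]$. These coins do not affect $X^\delta$. Given everything else, $S_{L-1}$ is a constant plus $s$ times a symmetric binomial variable. Hence, if $Lv(s)\to\infty$, then \eqref{shift} holds for all bounded multiples of $s$. By assumption this applies to $s=1$.

Now let $1\le s=o(L)$, and fix an integer $\ell>\max(C,1)$. Non-negative numbers $f_0,\dots,f_{\ell-1}$ satisfy
\[
\sum_jf_j\le\max_jf_j+\sum_{i<j}f_i\wedge f_j .
\]
Take $f_j=Lw_L(n+js)$ and sum over $\delta'L\le n\le\delta L/2$. This gives
\[
\liminf_L\ \ell^2\max_{1\le j<\ell}Lv(js)\ge(\ell-C)\int_{\delta'}^{\delta/2}h(y)\,dy,
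\]
and the right-hand side diverges as $\delta'\to0$. So \eqref{shift} holds for the shift $\ell!\,s$. Any shift of size $o(L)$ is a multiple of $\ell!$ plus a bounded remainder, which proves the claim.

By weak convergence we can choose $s_L=o(L)$ so large that the average of $L^2w_L$ over $(n-s_L,n]$ is $h(n/L)+o(1)$, uniformly in $\e L/4\le n\le N$. In \eqref{absorb}, add $s$ to $S_{L-1}$ and average over $0\le s<s_L$. By \eqref{shift} this changes the expectation by $o(1)$. The factor $G$ changes by $o(1)$ uniformly, and the first factor becomes $h(Y_L)+o(1)$.
\end{proof}

\section{Application to interacting particle systems and conclusion}\label{secappl}

Any positive weights are stationary for the zero-range process with jump rates $w_L(n-1)/w_L(n)$ \cite{CT}. By Theorem \ref{main}(c), every Poisson--Kingman family therefore describes the condensate of some zero-range process.

For a concrete class, take the weights of \cite{BCGJ},
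\begin{equation}\label{poly}
w_L(n)=w(n)+\theta L^{-\gamma}(n+1)^\kappa\big(1+\delta_L(n)\big),\qquad\sup_{n\le N}|\delta_L(n)|\to0 .
\end{equation}
Here $\theta,\gamma>0$, and we allow every $\kappa\in\mathbb R$. The bulk weight $w$ is a probability mass function with all moments finite and with mean $\bar\rho$.

\begin{corollary}
Let $N/L\to\rho>\bar\rho$ and $a:=\rho-\bar\rho$. If $\gamma<\kappa+2$, then $P_{L,N}\to\delta_0$. If $\gamma>\kappa+2$, then $P_{L,N}\to\delta_{(a,0,\dots)}$. If $\gamma=\kappa+2$, then $P_{L,N}$ converges to the following law.
\begin{enumerate}
\item[(i)] For $\kappa>-1$, the number $J$ of clusters is finite, with
\[
\PP[J=j]\propto\frac{\big(\theta\,\Gamma(\kappa+1)\,a^{\kappa+1}\big)^j}{j!\,\Gamma(j(\kappa+1))},\qquad j\ge1 .
\]
Given $J=j$, the clusters are $a$ times a ranked $\mathrm{Dirichlet}(\kappa+1,\dots,\kappa+1)$ vector with $j$ entries.
\item[(ii)] For $\kappa=-1$, the limit is $\PD_{[0,a]}(\theta)$.
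\item[(iii)] For $-2<\kappa<-1$, the clusters are the jumps up to time one of the stable subordinator with L\'evy density $\theta y^\kappa$, conditioned to end at $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition \eqref{H} holds with $h(y)=\theta y^\kappa$ and $c_L=L^{\kappa+2-\gamma}/W_L$, where
\[
W_L=\sum_{n\le N}w_L(n)=1+o(1)+O\big(L^{\kappa+1-\gamma}\big).
\]
If $\gamma<\kappa+2$, then $c=\infty$ and Theorem \ref{profile}(a) applies.

If $\gamma\ge\kappa+2$, then $W_L\to1$. The perturbation contributes $O(\e^\gamma)+o(1)$ to $\sum_{n\le\e L}nw_L(n)$, so $d=\bar\rho$. As $w$ decays faster than any power, \eqref{U} holds with $K_L=\sqrt L$ and $B=|\kappa|$. Theorem \ref{profile}(c) applies, with $c=0$ off the line and $c=1$ on it.

For $\kappa>-1$ the intensity is finite. By \eqref{Ra}, the partitions with $j$ parts then have weight proportional to $\frac1{j!}\prod_{i\le j}\theta y_i^\kappa$ on the simplex $y_1+\dots+y_j=a$. Dirichlet's integral gives (i). Statements (ii) and (iii) describe $Q_a^{1,h}$ in the remaining cases.
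\end{proof}

This settles the transition line of \cite{BCGJ}, and extends their single-cluster theorem to all $\kappa$. The case $\kappa=0$, $\gamma=2$ corresponds to the critical zero-range process with a fast rate from \cite{JG}. There $\PP[J=j]\propto(\theta a)^j/(j!\,(j-1)!)$, and the clusters are uniform spacings. Unlike a Poisson--Dirichlet partition, this condensate has finitely many parts.

One case remains unclassified. At and above the infimum of the single-site densities, we prove for arbitrary weights only that the mass is deterministic. The Poisson--Kingman description can fail there, as \eqref{poly} with $\gamma>\kappa+2$ shows. Under \eqref{H}, Theorem \ref{profile} covers this case as well.

\appendix
\section{Grand-canonical estimates}\label{app}

Let $\nu_L$ be probability measures on $\mathbb N_0\cap[0,rL]$, with $r$ fixed. We say that $\nu_L$ \emph{has limit $(d,\Lambda)$} if
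\[
M_L:=\sum_nn\,\nu_L(n)\,\delta_{n/L}\to d\,\delta_0+y\,\Lambda(dy)
\]
weakly as finite measures on $[0,r]$. Here $\Lambda$ is a measure on $(0,r]$, possibly zero. By compactness, any sequence with bounded means has a subsequence with a limit. The first lemma is a special case of the classical limit theorem for null arrays; see \cite{Kal}.

\begin{lemma}\label{array}
Let $\nu_L$ have limit $(d,\Lambda)$, and let $\eta$ consist of $L$ or $L-1$ independent samples from $\nu_L$. Then $X=\widehat\eta/L$ satisfies $(X,\|X\|)\to(\xi,d+\|\xi\|)$ in law, where $\xi$ is the ranked Poisson process with intensity $\Lambda$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be continuous and zero near $0$, and let $s\ge0$. With $L$ samples,
\[
\E\, e^{-\sum_if(X_i)-s\|X\|}=\Big(1-\frac1L\int\frac{1-e^{-f(y)-sy}}y\,M_L(dy)\Big)^L .
\]
The integrand extends continuously to $y=0$ with value $s$. So the right-hand side tends to $\exp(-sd-\int(1-e^{-f(y)-sy})\Lambda(dy))$, and the same holds with exponent $L-1$. This gives joint convergence of the sum and of the point process on $(0,r]$, and hence of the ranked points.
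\end{proof}

\begin{lemma}\label{tilt}
Let $\nu_L$ and $\nu_L'$ have limits $(d,\Lambda)$ and $(d',\Lambda')$. Suppose that, for some $u>0$, we have $\nu'_L(n)=z_L^{-1}e^{-t_Ln/L}\nu_L(n)$ for all $n\le uL$. If $t_L\to t\in\mathbb R$, then $z_L\to1$, $d'=d$ and $\Lambda'=e^{-ty}\Lambda$ on $(0,u)$. If $t_L\to+\infty$, then $\Lambda'$ vanishes on $(0,u)$.
\end{lemma}

\begin{proof}
By Markov's inequality, both measures give mass $1-O(1/L)$ to $[0,\e L]$ for each $\e>0$. If $t_L\to t\in\mathbb R$, this implies $z_L\to1$, and the first claim follows. If $t_L\to\infty$ and $\e<u$, it implies $z_L\ge\frac12e^{-t_L\e}$ for large $L$. Hence $M'_L[2\e,u]\le2e^{-t_L\e}M_L[2\e,u]\to0$.
\end{proof}

\begin{lemma}\label{tail}
Let $S$ be a finite sum of independent variables, each taking finitely many values in $[0,\delta]$. Let $s,\rho>0$ satisfy $y+2s\le\min(\E S,\rho)$ and $8\delta\rho\le s^2$. Then
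\[
\PP[S\le y]\le2e^{-s^2/(2\delta\rho)}\,\PP[S\le y+2s].
\]
\end{lemma}

\begin{proof}
We may assume that $\PP[S\le y]>0$. Let $\PP_t$ have density $e^{-tS}/z(t)$, and let $m(t)$ be the mean of $S$ under $\PP_t$. The summands remain independent, so $-m'(t)=\operatorname{Var}_t(S)\le\delta m(t)$. As $t\to\infty$, $m(t)$ decreases to $\min S\le y$. Choose $t$ with $m(t)=y+s$.

While $m$ falls from $y+2s$ to $y+s$, its speed is at most $\delta\rho$. So $t\ge s/(\delta\rho)$. Chebyshev's inequality gives $\PP_t[|S-y-s|\le s/2]\ge1-4\delta\rho/s^2\ge\frac12$. Therefore
\[
\PP[S\le y+2s]\ge\tfrac12z(t)e^{t(y+s/2)},\qquad\text{while}\qquad\PP[S\le y]\le z(t)e^{ty}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BCGJ26}

\bibitem[AL09]{AL} I. Armend\'ariz and M. Loulakis, Thermodynamic limit for the invariant measures in supercritical zero range processes, \emph{Probab. Theory Related Fields} 145 (2009).

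\bibitem[ABT03]{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}, European Mathematical Society, 2003.

\bibitem[BN11]{BN} A. D. Barbour and B. Nietlispach, Approximation by the Dickman distribution and quasi-logarithmic combinatorial structures, \emph{Electron. J. Probab.} 16 (2011); arXiv:1007.5269.

\bibitem[BCGJ26]{BCGJ} J. Blank, P. Chleboun, S. Grosskinsky and W. Jatuviriyapornchai, Condensation in stochastic lattice gases with size-dependent stationary weights, arXiv:2603.00806.

\bibitem[CGG21]{CGG} P. Chleboun, S. Gabriel and S. Grosskinsky, Poisson-Dirichlet asymptotics in condensing particle systems, arXiv:2106.09625.

\bibitem[CT85]{CT} C. Cocozza-Thivent, Processus des misanthropes, \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985).

\bibitem[GSS03]{GSS} S. Grosskinsky, G. M. Sch\"utz and H. Spohn, Condensation in the zero range process: stationary and dynamical properties, \emph{J. Stat. Phys.} 113 (2003).

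\bibitem[JCG20]{JCG} W. Jatuviriyapornchai, P. Chleboun and S. Grosskinsky, Structure of the condensed phase in the inclusion process, \emph{J. Stat. Phys.} 178 (2020); arXiv:1907.12166.

\bibitem[JG24]{JG} W. Jatuviriyapornchai and S. Grosskinsky, Condensation in zero-range processes with a fast rate, arXiv:2404.02590.

\bibitem[Kal02]{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem[Kin75]{Kin} J. F. C. Kingman, Random discrete distributions, \emph{J. Roy. Statist. Soc. Ser. B} 37 (1975).

\bibitem[LP17]{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem[Min73]{Min} J. Mineka, A criterion for tail events for sums of independent random variables, \emph{Z. Wahrsch. Verw. Gebiete} 25 (1973).

\bibitem[PPY92]{PPY} M. Perman, J. Pitman and M. Yor, Size-biased sampling of Poisson point processes and excursions, \emph{Probab. Theory Related Fields} 92 (1992).

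\bibitem[Pit96]{Pit96} J. Pitman, Random discrete distributions invariant under size-biased permutation, \emph{Adv. in Appl. Probab.} 28 (1996).

\bibitem[Pit03]{Pit03} J. Pitman, Poisson--Kingman partitions, in \emph{Statistics and Science: a Festschrift for Terry Speed}, IMS Lecture Notes Monogr. Ser. 40, 2003.

\bibitem[Sun26]{Sun} W. Sun, Macroscopic Feynman cycles and Poisson--Kingman universality in Bose condensation, arXiv:2607.04264.

\end{thebibliography}
\end{document}
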